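# A CONVERGENT SUSY HIERARCHY WITH TWO-SIDED BOUNDS FOR THE ANHARMONIC OSCILLATOR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the supersymmetric (SUSY) hierarchy of a one-dimensional Hamiltonian by an exactly solvable hierarchy that ends on the free particle after $N$ steps. Its parameters come from a tridiagonal matrix built from the Taylor coefficients of the potential. For any entire confining potential, we prove that each of its $N$ energies is an exact eigenvalue of the original Hamiltonian in a box of controlled size, and hence an upper bound. For polynomial potentials, doubling one recursion coefficient gives lower bounds. The two bounds enclose the lowest $cN$ levels with exponentially small error, uniformly in the couplings of the anharmonic oscillator. The wave functions, superpotentials and partner potentials are elementary functions and also converge exponentially.

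---

Factorization turns the excited states of a one-dimensional Hamiltonian into the ground states of a chain of SUSY partners [1,2]. Gozzi, Reuter and Thacker [3] suggested finding each of these ground states variationally. Cooper, Dawson and Shepard [4] did this for $p^2/2+gx^4$ with trial functions $\exp(-b|x|^{2n})$. Their ground state energy and first two level spacings are correct to within 0.6%. The next two spacings are too small by 13% and 21%, because the approximate hierarchy settles on a harmonic oscillator. Here we construct a hierarchy that provably converges for every level.

We begin with the formalism. Let $\partial=d/dx$ and $H=-\partial^2+V$, where $V$ is a real entire function tending to $+\infty$ as $x\to\pm\infty$. The Hamiltonian of [4] is $H/2$ with $V=2gx^4$. Denote the eigenvalues by $E_0<E_1<\cdots$ and the normalized eigenfunctions by $\psi_k$. The hierarchy is
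$$V_0=V,\qquad V_k=W_k^2-W_k'+E_k,\qquad V_{k+1}=W_k^2+W_k'+E_k ,$$
where $-W_k$ is the logarithmic derivative of the ground state of $V_k$.

Hierarchies that end on a constant potential $\Lambda$ are known in closed form [5]. Choose $\kappa_0>\cdots>\kappa_{N-1}>0$ and real $s_j$. Let $\chi_j=\cosh\kappa_j(x-s_j)$ if $N-1-j$ is even, and $\chi_j=\sinh\kappa_j(x-s_j)$ otherwise. The Wronskians $\tau_k={\rm Wr}(\chi_k,\dots,\chi_{N-1})$, with $\tau_N=1$, have no real zeros. The potentials and superpotentials
$$U_k=\Lambda-2(\ln|\tau_k|)'',\qquad \tilde W_k=(\ln|\tau_k/\tau_{k+1}|)' \tag{1}$$
form an exact hierarchy. The spectrum of $-\partial^2+U_0$ consists of $[\Lambda,\infty)$ and the levels $\Lambda-\kappa_k^2$, whose normalized eigenfunctions are $\tilde\psi_k\propto{\rm Wr}(\chi_j:j\ne k)/\tau_0$.

In the scheme of [3,4], every step replaces the current potential by the one belonging to a trial function. The resulting errors in the excited levels have no known sign or size. Later SUSY variational work improved the accuracy in numerical tests [6], and recent SUSY algorithms work order by order in the coupling [7]. We know of no variational SUSY hierarchy with a proved convergence rate for the excited states.

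Outside this setting, the approximants of Turbiner and del Valle [8] are very accurate in numerical tests. The Riccati–Padé method [9] obtains two-sided bounds for the quartic oscillator from Taylor coefficients, with an exponential rate observed numerically. The reflectionless potentials (1) were used to approximate confining potentials in [10], but with the spectrum supplied as input. Their limits were studied by Marchenko [11].

We propose to compute the parameters of (1) directly from $V$. Fix $\Lambda>0$ and define
$$u_1=\Lambda-V,\quad b_0=0,\qquad b_n=b_{n-1}+\frac{u_n'}{u_n},\qquad u_{n+1}=u_n+b_n' ,\qquad a_n=\sqrt{u_n}. \tag{2}$$
This is the classical Laplace cascade, or Toda chain [12], with a reflecting condition at $n=0$. Let $T^+$ be the symmetric tridiagonal matrix, indexed by $-N,\dots,N$, with
$$\text{diagonal }(-b_N,\dots,-b_1,0,b_1,\dots,b_N),\qquad \text{off-diagonal }(a_N,\dots,a_1,a_1,\dots,a_N),$$
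all evaluated at $x=0$. Let $T^-$ be the same matrix with $u_N$ replaced by $2u_N$. This doubling is the device of Laurie's anti-Gaussian quadrature [13].

When the $u_n(0)$ are positive, both matrices have simple spectrum and anticommute with $z_n\mapsto(-1)^nz_{-n}$. Their eigenvalues are therefore $0$ and $N$ pairs of opposite sign. Write the positive ones as $2\kappa_0^\pm>\cdots>2\kappa_{N-1}^\pm$, and put
$$E_k^\pm=\Lambda-(\kappa_k^\pm)^2 .$$
In (1) we take $\kappa_j=\kappa_j^+$ and $e^{2\kappa_js_j}=|z_N/z_{-N}|$, where $z$ is the corresponding eigenvector of $T^+$. The bound state energies of $U_0$ are then the $E_k^+$. For even $V$, all $b_n(0)$ and $s_j$ vanish.

To state the results, set
$$h=\Lambda^{-1/2},\qquad \ell=(N+1)h,\qquad \hat V(r)=\sum_j|V^{(j)}(0)|\,r^j/j! .$$
Let $D_k(L)$ be the $k$-th Dirichlet eigenvalue of $H$ on $[-L,L]$. Levels are always counted from $0$.

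**Theorem 1.** *Let $N\ge2$ and $\hat V(3\ell)\le\Lambda/4$. Then $u_1(0),\dots,u_N(0)$ are positive, and the following hold.*

*(a) For every $k<N$, $E_k^+$ is exactly the $k$-th Dirichlet eigenvalue of $H$ on some interval $[-L_-,L_+]$ with $\frac23\ell\le L_\pm\le\frac52\ell$. Consequently*
$$E_k\le D_k(\tfrac52\ell)\le E_k^+\le D_k(\tfrac23\ell). \tag{3}$$

*(b) For $|x|\le\ell$,*
$$|U_0(x)-V(x)|\le270\,\Lambda\,(33|x|/\ell)^{N-1}. \tag{4}$$

Thus $\Lambda$ is a variational parameter for all $N$ levels at once. If we fix it by $\Lambda=4\hat V(3\ell)$, then $\ell\to\infty$ with $N$, so $E_k^+\to E_k$ for every $k$.

**Theorem 2.** *Fix an even degree $d$. For every sufficiently small $\epsilon>0$ there are $c>0$ and $N_0$, depending only on $d$ and $\epsilon$, with the following property. Let $V$ be a real polynomial of degree $d$ with $V(0)=0$, let $N\ge N_0$, and fix $\Lambda$ by $\hat V(\ell)=\epsilon\Lambda$. Assume that*
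$$V(x)\ge\tfrac12\hat V(|x|)\quad\text{for } |x|\ge\ell/400. \tag{5}$$
*Then, for all $k\le cN$ and a suitable sign of $\tilde\psi_k$,*
$$E_k^-\le E_k\le E_k^+\le E_k^-+\Lambda e^{-cN}, \tag{6}$$
$$\|\tilde\psi_k-\psi_k\|_{L^2}\le(1+\Lambda/\Delta_k)\,e^{-cN}, \tag{7}$$
*where $\Delta_k=\min_{j\ne k}|E_j-E_k|$. For fixed $V$ and $k$, the differences $\tilde W_k-W_k$ and $U_k-V_k$ tend to zero exponentially in $N$, uniformly on bounded intervals.*

Condition (5) always holds for the anharmonic oscillators $V=\sum_{j\ge1}g_jx^{2j}$ with $g_j\ge0$. For any other confining polynomial, including asymmetric and multiple wells, it holds once $N$ is large.

We first show that the repeated differentiation in (2) stays under control.

**Lemma 1.** *Let $\hat V(r)\le\Lambda/4$, where $V$ may have complex coefficients. If $n\ge0$ and $|x|+\sqrt2\,(n+1)h<r$, then*
$$|u_{n+1}(x)-\Lambda|\le\Lambda/3,\qquad |b_n(x)|\le0.3\sqrt\Lambda .$$

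*Proof.* Put $v_n=1-u_n/\Lambda$ and $G(v)=-\ln(1-v)$. Then (2) becomes
$$b_n=-\sum_{m=1}^nG(v_m)',\qquad v_{n+1}=v_1+h^2\sum_{m=1}^n(n+1-m)\,G(v_m)'' . \tag{8}$$
Write $f\ll g$ if each Taylor coefficient of $f$ is bounded in modulus by that of $g$.

Iterate the map $\Phi\mapsto\hat V/\Lambda+G(\Phi)-\Phi$, starting from $0$. The coefficients increase, and the value at $r$ stays below $\frac13$ because $\frac14+\ln\frac32-\frac13<\frac13$. The limit $\Phi$ satisfies
$$\hat V/\Lambda\ll\Phi,\qquad G(\Phi)\ll2\Phi,\qquad\Phi(r)\le\tfrac13 .$$

Let $\delta=\sqrt2h$ and $\Phi_m(x)=\Phi(x+m\delta)$. We have $v_1\ll\Phi_1$. If $v_m\ll\Phi_m$ for all $m\le n$, then
$$h^2G(v_m)''\ll\delta^2\Phi_m''\ll\Phi_{m+1}-2\Phi_m+\Phi_{m-1},$$
since $\Phi$ has nonnegative coefficients. Summing in (8) gives
$$v_{n+1}\ll\Phi_{n+1}-n(\Phi_1-\Phi_0)\ll\Phi_{n+1}.$$
Likewise $b_n\ll\sum_{m\le n}G(\Phi_m)'\ll G(\Phi_{n+1})/\delta$. The lemma follows, since $\ln(3/2)/\sqrt2<0.3$. ∎

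Next we connect the matrices with the Schrödinger equation. Let $\psi\not\equiv0$ be any real solution of $H\psi=(\Lambda-\kappa^2)\psi$. Put $p_n=\kappa-b_n/2$ and $B_n=\partial+p_n$, and define a ladder of functions by
$$\phi_0=\psi,\qquad a_{n+1}\phi_{n+1}=B_n\phi_n .$$
From (2) we obtain the operator identities
$$B_n^\dagger a_{n+1}=a_{n+1}B_{n+1}^\dagger,\qquad B_{n+1}a_{n+1}=a_{n+1}B_n,$$
$$B_{n+1}B_{n+1}^\dagger-u_{n+1}=B_{n+1}^\dagger B_{n+1}-u_{n+2}.$$
The Schrödinger equation reads $B_0^\dagger B_0\phi_0=u_1\phi_0$. Applying the three identities in turn, we find by induction
$$B_n^\dagger B_n\phi_n=u_{n+1}\phi_n,\qquad a_{n+1}\phi_n=B_{n+1}^\dagger\phi_{n+1}. \tag{9}$$
For $n\ge1$ it follows that
$$a_{n+1}\phi_{n+1}+b_n\phi_n+a_n\phi_{n-1}=2\kappa\phi_n, \tag{10}$$
$$\phi_n''=Q_n\phi_n,\qquad Q_n=p_n^2-\tfrac12(u_n+u_{n+1}). \tag{11}$$
Two consecutive $\phi_n$ cannot vanish at the same point, since (10) would then give $\psi=\psi'=0$ there.

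Replacing $\partial$ by $-\partial$ and $b_n$ by $-b_n$ defines a second ladder $\phi_{-n}$, with $a_1(\phi_1+\phi_{-1})=2\kappa\phi_0$. The reflection $x\to-x$ exchanges the two ladders.

Now let $z$ be the eigenvector of $T^\pm$ with eigenvalue $2\kappa=2\kappa_k^\pm$. Choose the solution $\psi$ with
$$\psi(0)=z_0,\qquad\psi'(0)=\tfrac12a_1(z_1-z_{-1}). \tag{12}$$
Comparing (10) with the rows of the matrix gives:

- For $T^+$: $\phi_n(0)=z_n$ for $|n|\le N$, and $\phi_{\pm(N+1)}(0)=0$.
- For $T^-$: $\phi_n(0)=z_n$ for $|n|<N$, $\phi_{\pm N}(0)=\sqrt2\,z_{\pm N}$, and $\phi_{\pm N}'(0)=0$.

For a symmetric tridiagonal matrix with positive off-diagonal entries, the eigenvector of the $(k+1)$-th largest eigenvalue has nonzero end components and exactly $k$ sign changes, zeros being omitted [14]. The next lemma transfers this count to $\psi$.

**Lemma 2.** *Let $0=x_{N+1}<x_N<\cdots<x_1$. Suppose, for $1\le n\le N$, that $u_1,\dots,u_{n+1}>0$ and $\phi_n\ne0$ on $[x_{n+1},x_n]$, and that $\phi_{n-1}\phi_n>0$ at $x_n$. Suppose the mirror conditions hold for the second ladder, ending at a point $x_{-1}<0$. Then $\psi$ has exactly $k$ zeros in $[x_{-1},x_1]$.*

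*Proof.* This is Sturm's argument. Let $S_n(x)$ count the sign changes in $\phi_0(x),\dots,\phi_n(x)$, and let $x$ increase through $[x_{n+1},x_n]$.

At a zero of $\phi_m$ with $0<m<n$, its neighbours have opposite signs by (10), so this zero does not change $S_n$. At a zero of $\psi$ we have $a_1\phi_1=\psi'$, so $S_n$ drops by one. At $x_n$ we have $S_n=S_{n-1}$. Since $S_0=0$, the number of zeros of $\psi$ in $(0,x_1]$ is $S_N(0)$.

The same holds on the left. Finally, a zero of $\psi$ at the origin corresponds to the sign change between $z_{-1}$ and $z_1$. ∎

*Proof of Theorem 1(a).* Lemma 1 with $r=3\ell$ applies to $u_{n+1}$ and $b_n$ whenever $0\le n\le N$ and $|x|\le\frac52(N+1-n)h$. In particular,
$$\|T^+\|\le(2\sqrt{4/3}+0.3)\sqrt\Lambda .$$
In this region, therefore, $-0.15\le hp_n\le1.5$ and $\frac23\le h^2u_{n+1}\le\frac43$.

Take $\psi$ from (12) for $T^+$, and put $\xi_{N+1}=0$. Suppose that $\phi_{n+1}(\xi_{n+1})=0$. By (9), the ratio $\nu=-a_{n+1}\phi_{n+1}/\phi_n$ satisfies
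$$\nu'=\nu^2+2p_n\nu+u_{n+1},\qquad\nu(\xi_{n+1})=0 .$$
For $\nu\ge0$ the right side lies between $\frac45(\nu^2+\frac23\Lambda)$ and $(\nu+\frac32\sqrt\Lambda)^2$. Hence $\nu$ reaches $+\infty$ at a point $\xi_n$, the next zero of $\phi_n$, with
$$\tfrac23h\le\xi_n-\xi_{n+1}\le\tfrac{5\pi}{8}\sqrt{\tfrac32}\,h<\tfrac52h .$$
By descending induction we never leave the region above. After $N+1$ steps we reach a zero $L_+=\xi_0\in[\frac23\ell,\frac52\ell]$ of $\psi$. The second ladder gives a zero $-L_-$ in the same way.

For $n\ge1$ we have $a_n\phi_{n-1}/\phi_n=2p_n+\nu>0$ just before $\xi_n$. So Lemma 2 applies with each $x_n$ slightly below $\xi_n$. There are no further zeros in $(x_1,\xi_0)$ or in its counterpart on the left. Thus $\psi$ has exactly $k$ zeros inside $(-L_-,L_+)$, and it is the $k$-th Dirichlet eigenfunction there. Domain monotonicity gives (3). ∎

*Proof of Theorem 1(b).* We first identify $U_0$. Consider the finite system
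$$\tilde a_n'=\tfrac12\tilde a_n(\tilde b_n-\tilde b_{n-1}),\qquad\tilde b_n'=\tilde a_{n+1}^2-\tilde a_n^2\qquad(1\le n\le N), \tag{13}$$
with $\tilde b_0=\tilde a_{N+1}=0$ and initial values $a_n(0),b_n(0)$. This is the open Toda flow of $T^+$, which is isospectral [15]. Its solution therefore exists for all $x$, with $\tilde a_n>0$ and all entries bounded by $\|T^+\|<3\sqrt\Lambda$. Applied to the potential $\Lambda-\tilde a_1^2$, the recursion (2) returns $\tilde a_n,\tilde b_n$, and $u_{N+1}\equiv0$.

Form the ladder for this potential from the data (12), with $\kappa=\kappa_j^+$. The function $B_N\phi_N$ vanishes at $0$ and is annihilated by $B_N^\dagger$, so it vanishes identically. Thus
$$\phi_N=C z_Ne^{-\kappa x}\,\tilde a_1\cdots\tilde a_N,\qquad 1/C=a_1(0)\cdots a_N(0).$$
Let $P(\kappa,x)$ be the determinant of $2\kappa$ minus the block $1\le n\le N$ of the flowed matrix. Solving (10) downward along each ladder gives
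$$\psi=Cz_Ne^{-\kappa x}P(\kappa,x)=C(-1)^Nz_{-N}\,e^{\kappa x}P(-\kappa,x).$$
Hence the differential operator $P(-\partial,x)$, with coefficients written on the left, annihilates
$$z_{-N}e^{\kappa x}-(-1)^Nz_Ne^{-\kappa x}.$$
This function is a multiple of $\chi_j$, because $z_N/z_{-N}$ has sign $(-1)^j$.

The operator is proportional to $\partial^N+\frac12(\sum_n\tilde b_n)\partial^{N-1}+\cdots$. Abel's formula gives $(\ln|\tau_0|)'=-\frac12\sum_n\tilde b_n$. With (13), this yields $U_0=\Lambda-\tilde a_1^2$.

The functions $a_n,b_n$ of the true potential obey (13) for $n<N$. By Lemma 1 they are also bounded by $3\sqrt\Lambda$ for $n\le N$ and $|x|\le\ell$. Let $M_n(x)$ be the largest of $|a_m-\tilde a_m|$ and $|b_m-\tilde b_m|$ over $m\le n$. Subtracting the equations gives
$$M_n(x)\le12\sqrt\Lambda\,\Big|\int_0^xM_{n+1}\Big|\quad(n<N),\qquad M_N\le6\sqrt\Lambda .$$
Iterating this inequality,
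$$|U_0-V|\le6\sqrt\Lambda\,M_1\le36\Lambda\,\frac{[12(N+1)|x|/\ell]^{N-1}}{(N-1)!}.$$
Since $(N+1)^{N-1}/(N-1)!\le e^{N+1}$, this proves (4). ∎

*Proof of Theorem 2.* The construction is covariant under scaling of $x$, so we take $\ell=1$. Put $K=N+1=\sqrt\Lambda=1/h$, and write
$$V=\epsilon K^2f,\qquad E=\epsilon K^2\omega,\qquad\theta=\tfrac14\,400^{-d}.$$
Then $\hat f(1)=1$, and $r^d\le\hat f(r)\le r$ for $r\le1$. By (5), $f(x)\ge2\theta$ for $|x|\ge1/400$. Since $\hat f(3)\le3^d$, Theorem 1 applies when $\epsilon\le3^{-d}/4$. Constants in $O(\cdot)$ depend only on $d$, and $c$ may decrease from line to line.

*Size of the coefficients.* Let $|x|\le\frac32$ and $0\le n\le N$. By Lemma 1, $u_{n+1}/K^2$ and $b_n/K$ are bounded analytic functions of $\epsilon$ in the disc $|\epsilon|<3^{-d}/4$. By Cauchy's estimate, they equal their first-order expansions up to $O(\epsilon^2)$, uniformly in $N$. At first order, (8) is solved by
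$$v_n=\epsilon\sum_j\binom{n+j-1}{2j}h^{2j}f^{(2j)},\qquad b_n=-\epsilon\sum_j\binom{n+j}{2j+1}h^{2j}f^{(2j+1)} .$$
Both sums are finite. Put $f_\pm=\frac12[f(x+nh)\pm f(x-nh)]$ and $\sigma=\epsilon+h$. Taylor's formula gives
$$u_n=K^2[1-\epsilon f_++O(\epsilon\sigma)],\qquad b_n=-\epsilon K[f_-+O(\sigma)]. \tag{14}$$
For $\omega=O(1)$ we have $\kappa=K[1-\epsilon\omega/2+O(\epsilon^2)]$. With $\eta_n=p_n-u_n/p_{n-1}$, we obtain
$$Q_n=\epsilon K^2[f(x+nh)-\omega+O(\sigma)],\qquad \eta_n=\epsilon K[f(x+nh)-\omega+O(\sigma)]. \tag{15}$$

*Range of the energies.* On $[-\theta/2,\theta/2]$ we have $f\le\theta/2$. For $k\le cN$, therefore,
$$D_k(\theta/2)\le\tfrac12\epsilon K^2\theta+\pi^2(k+1)^2/\theta^2\le\epsilon K^2\theta .$$
By (3), $E_k\le E_k^+\le\epsilon K^2\theta$.

Deleting the outer rows and columns of $T^-$ leaves the matrix $T^+$ for $N-1$, with the same $\Lambda$. Cauchy interlacing and (3) then give $E_k^-\le\epsilon K^2\theta$ as well.

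In the variables $\phi_n(0)$, the absolute row sums of $T^-$ are $2K[1+O(\epsilon)]$. Hence the value of $\omega$ belonging to $E_k^-$ satisfies $-O(1)\le\omega\le\theta$.

*The lower bound.* Take $\psi$ from (12) for $T^-$, so that $\phi_N'=0$ at $x_{N+1}=0$. We construct points $x_n$ with
$$\tfrac23h\le x_n-x_{n+1}\le\tfrac32h,\qquad\phi_{n-1}'(x_n)=0 .$$
Suppose $x_{n+1}$ has been found. Then $x_{n+1}+nh\ge\frac23Nh\ge\frac12$, so
$$F=f(x_{n+1}+nh)-\omega\ge\theta .$$
Let $x=x_{n+1}+th$ with $0\le t\le\frac32$. Then $x\le\frac32$, and (15) gives
$$Q_n=\epsilon K^2[F+O(\sigma)],\qquad\eta_n=\epsilon K[F+O(\sigma)].$$
We take $\epsilon$ small and $N_0$ large, so that these error terms are much smaller than $\theta$. In particular $Q_n>0$, and $\phi_n$ does not vanish on this interval.

By (11), $y=\phi_n'/\phi_n$ satisfies $y'=Q_n-y^2$ and starts from $0$. So $0\le y\le O(\epsilon K)$, and integrating once gives
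$$y=\epsilon K[tF+O(\sigma)].$$
Therefore $y=\eta_n$ for some $t\in[\frac23,\frac32]$. Call this point $x_n$. There, by (9),
$$\frac{a_n\phi_{n-1}}{\phi_n}=p_n-y=\frac{u_n}{p_{n-1}}>0,\qquad \phi_{n-1}'=a_n\phi_n-p_{n-1}\phi_{n-1}=0 .$$
This completes the induction, and the left side is treated in the same way.

By Lemma 2, $E_k^-$ is exactly the $k$-th Neumann eigenvalue of $H$ on $I=[x_{-1},x_1]\supset[-\frac12,\frac12]$. Inserting Neumann conditions at the ends of $I$ can only lower the eigenvalues of $H$. The two outer half-lines contribute no spectrum below $2\epsilon K^2\theta>E_k^-$. Hence $E_k^-\le E_k$.

*The width of the enclosure.* Let $\varphi$ be a normalized eigenfunction with eigenvalue $E\le\epsilon K^2\theta$, either on the line or on $I$ with Neumann conditions. With $m=K\sqrt{\epsilon\theta}$, we have $V-E\ge m^2$ for $|x|\ge1/400$.

Let $R(x)$ be the integral of $\varphi'^2+m^2\varphi^2$ from $x$ to the right endpoint. For $x\ge1/400$, integration by parts gives
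$$R\le-\varphi\varphi'\le-R'/2m .$$
Also $R(1/400)\le E-\min V+m^2=O(K^2)$. Hence $R(1/200)=O(K^2e^{-m/200})$, and the same holds on the left.

Fix a smooth cutoff $\zeta$ equal to $1$ for $|x|\le1/200$ and supported in $|x|\le1/100$. Then
$$\|\zeta\varphi-\varphi\|+\|(H-E)\zeta\varphi\|=O(Ke^{-m/400}). \tag{16}$$
Apply this to the first $k+1$ Neumann eigenfunctions on $I$. Their cutoffs span a space of dimension $k+1$, on which the Rayleigh quotient is at most $E_k^-+O(K^4e^{-m/400})$. By (3) and the min–max principle,
$$E_k^+\le D_k(\tfrac23)\le E_k^-+\Lambda e^{-cN}.$$
This proves (6).

*Wave functions.* By (4), $|U_0-V|\le\Lambda e^{-N}$ on the support of $\zeta$ when $N$ is large. Combining this with (6) and (16),
$$\|(-\partial^2+U_0-E_k^+)\zeta\psi_k\|\le3\Lambda e^{-cN}.$$
By (3) and (6), the rest of the spectrum of $-\partial^2+U_0$ is at distance at least $\Delta_k-\Lambda e^{-cN}$ from $E_k^+$.

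If $\Delta_k\ge2\Lambda e^{-cN}$, the spectral theorem bounds the component of $\zeta\psi_k$ orthogonal to $\tilde\psi_k$ by $6\Lambda e^{-cN}/\Delta_k$. With (16), this gives (7) after decreasing $c$. In the opposite case (7) is trivial after decreasing $c$.

*Partner potentials.* Return to the original units and fix $V$ and $k$. Then $\Lambda$ grows like a power of $N$, and $\ell\to\infty$. By (4), (6), (7) and the differential equations, $\tilde\psi_j\to\psi_j$ exponentially in $C^1$ on bounded intervals, for all $j\le k$.

Let $\Psi_j$ be the eigenfunction of $V_i$ with energy $E_j$. One step of the hierarchy is
$$W_i=-\Psi_i'/\Psi_i,\qquad V_{i+1}=2W_i^2+2E_i-V_i,$$
$$\Psi_j^{\rm new}=\Psi_j'+W_i\Psi_j,\qquad(\Psi_j^{\rm new})'=W_i\Psi_j^{\rm new}-(E_j-E_i)\Psi_j .$$
The same formulas hold for the hierarchy (1). They involve no further derivatives, and they divide only by a nodeless ground state. Exponential convergence therefore passes through each of the finitely many steps. ∎

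We now return to the oscillator of [4]. For $V=2gx^4$ the prescription is
$$\Lambda=(2g/\epsilon)^{1/3}(N+1)^{4/3},$$
and Theorem 1 holds for all $N\ge2$ and $\epsilon\le1/324$. The first matrix entries, which follow from (8), are listed in Table 1. By (6), the first $cN$ spacings are correct up to exponentially small errors, so the collapse to equal spacing found in [4] does not occur. A hierarchy of $N$ steps ending on the free particle has only $N$ bound states. The number of levels obtained is therefore optimal up to the constant $c$.

For $V=\sum_{j\ge1}g_jx^{2j}$ with $g_j\ge0$, the relative accuracy is uniform in the couplings. Indeed, in the units $\ell=1$ we have $V\ge0$ everywhere, and $V\ge1$ outside $[-1,1]$ once $N\ge N_0$. So $E_0$ is bounded below by an absolute constant, while $\Lambda=(N+1)^2$. After decreasing $c$, (6) gives
$$\frac{E_k^+-E_k^-}{E_k}\le e^{-cN}\qquad(k\le cN),$$
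from the harmonic limit to arbitrarily strong coupling.

By (14), the matrices $T^\pm$ can also be read as three-point difference operators with step $h$. For a fixed polynomial of degree $d$, their eigenvalue error is at most $\exp(-c'h^{-1-2/d})$ for some $c'>0$, whereas the usual three-point rule has an error of order $h^2$. The closest earlier idea is that of Druskin and Knizhnerman [16], who used Padé approximation to obtain three-point schemes with exponential accuracy at a boundary point.

The constants above have not been optimized, and the value of $c$ supplied by the proof is small. We report no numerical tests and do not claim that the method is faster than diagonalization in a well-scaled oscillator basis. What it provides is an exactly solvable SUSY hierarchy with proved two-sided bounds and a proved exponential rate, both for the levels and for the wave functions.

**Table 1: First matrix entries for $V=x^4$, with $\gamma=\Lambda^{-3}$ and $b_n(0)=0$**

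| $n$ | $u_n(0)/\Lambda$ |
|---|---|
| 1 | $1$ |
| 2 | $1$ |
| 3 | $1-24\gamma$ |
| 4 | $1-48\gamma-72\gamma(1+24\gamma)/(1-24\gamma)$ |
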